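# Quantum-limited confusion learning from local snapshot correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

**Neural networks can locate changes in a many-body system from projective measurements (snapshots), and networks built from local correlators also reveal which observable they use. It has been unclear how much accuracy is lost by restricting both the measurement and the network in this way. Here, we bound this loss for every linear parameter scan of a finite-range spin Hamiltonian at positive temperature. We measure the spins along random axes and threshold a single sum of local correlators. The resulting confusion error is within a size-independent factor of the smallest error that any measurement and any network can reach, and both errors are fixed up to constants by the equation of state. At transitions with a latent heat or a divergent response, the ratio of the two errors tends to one. No commutativity, Gaussian statistics or decay of correlations is assumed. For the Heisenberg model, we split the fluctuations seen by a fixed-axis read-out exactly into the heat capacity and a quadrupolar term. In the ordered cubic antiferromagnet, the fixed-axis threshold keeps a finite error as the number of spins $N$ grows, whereas random axes give $O(N^{-1/2})$.**

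## 1 Introduction

Confusion learning finds structure in a parameter scan by splitting the data at a trial boundary and recording how well a classifier separates the two sides [1]. Correlator convolutional neural networks (CCNNs) make such a classifier interpretable, since their features are measurable correlation functions [2, 3].

Schlömer and Bohrdt combined the two ideas and applied them to simulated snapshots of the square-lattice Heisenberg model [4]. They found an accuracy maximum near $T=0.8J$ and traced it to a threshold on the nearest-neighbor correlator $c_1$. They saw no direct correspondence with the heat capacity, and suggested that long-range attention might outperform local filters.

Later theory has treated the measurement as given. Arnold and Schäfer constructed the optimal classifier for a fixed data distribution [5]. Arnold et al. showed that, for adjacent grid points, the rescaled confusion signal bounds the square root of the Fisher information from below [6]. Issa and Scalettar derived an exact condition for the confusion peak in classical equilibrium systems. They expressed the error through the Fisher information and an overlap factor, which they evaluated in limiting cases and numerically [7].

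In a classical system, a sufficient statistic such as the energy can be read from each configuration. A quantum snapshot generally does not contain it. Related results in metrology concern coarse-grained measurements of the total energy [8], or few-qubit measurements on pure states [9].

In this work, we compare a local correlator network with the best measurement allowed by quantum mechanics. We prove that it is optimal up to a constant throughout the scan, and asymptotically optimal with constant one at transitions with a divergent response. This extends the analysis of Ref. [4] from one model to all finite-range spin models, and from temperature scans to scans of non-commuting fields and couplings.

Our read-out is the classical shadow estimator [10]. The proof adapts the Karlin–Rubin argument for threshold tests [11] to non-commuting operators. Its physical basis is that quantum fluctuations stay non-critical at thermal transitions [12]. It also uses the recent strong convexity theorem of Ji and Wang [13].

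## 2 Confusion learning with local correlators

Consider $N$ spins $1/2$ on a finite subset of $\mathbb Z^d$. Tori are included, since folding them into $\mathbb Z^d$ only doubles distances between neighbors. We scan the states

$$
\rho_p=\frac{e^{-K-pV}}{Z(p)},\qquad K=\sum_P k_PP,\qquad V=\sum_P v_PP,\qquad p\in[p_1,p_2].
\tag{1}
$$

The sums run over non-identity Pauli strings of bounded diameter. The coefficients are bounded, and $\sum_Pv_P^2\ge v_0N$ for some $v_0>0$. A temperature scan has $K=0$, $V=H$ and $p=\beta$. A scan of $H_0+pH_1$ at fixed temperature has $K=\beta H_0$ and $V=\beta H_1$.

The parameter is drawn from a density with $0<w_-\le w(p)\le w_+$. Given one copy of $\rho_p$, the task is to decide whether $p$ exceeds the boundary $p'$. Any measurement followed by any classifier is described by an operator $0\le M\le1$ for the answer "$p>p'$". Its error, which is one minus the accuracy, is

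$$
\varepsilon(M)=\int_{p'}^{p_2}w\,\mathrm{Tr}\,\rho_p(1-M)\,dp+\int_{p_1}^{p'}w\,\mathrm{Tr}\,\rho_pM\,dp .
\tag{2}
$$

The quantum limit is the Helstrom error $\varepsilon_{\rm opt}=\min_M\varepsilon(M)$ [14].

Let $m(p)=\mathrm{Tr}\,\rho_pV$ and $\chi(p)=-m'(p)$. Theorem 1.1 of Ref. [13] applies to distinct Pauli strings of bounded diameter with bounded coefficients. It states that the Hessian of $\log Z$ with respect to the coefficients is bounded below by a positive, volume-independent multiple of the identity. Hence there is a constant $\chi_0>0$ with

$$
\chi(p)\ge\chi_0N\qquad\text{on }[p_1,p_2].
\tag{3}
$$

### 2.1 Read-out and network architecture

Partition the lattice into blocks of bounded diameter. For each snapshot, draw an axis $b_j\in\{x,y,z\}$ for every site, independently between blocks, and measure each spin along its axis. We say that $b$ *matches* $P$ if it agrees with $P$ on the support of $P$.

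We require every string with $v_P\ne0$ to be matched with probability $\pi_P\ge\pi_0>0$. Independent uniform axes on all sites always qualify, with $\pi_P=3^{-|P|}$. The snapshot then gives the outcome $\hat V$ of the observable

$$
V_b=\sum_P\frac{v_P}{\pi_P}\,\mathbf 1[b\text{ matches }P]\,P,\qquad \mathbb E_bV_b=V .
\tag{4}
$$

Our classifier answers "$p>p'$" if $\hat V<\theta$. We denote its error for the best threshold $\theta$ by $\varepsilon_{\rm loc}$.

For translation-invariant $V$ and independent uniform axes, this classifier is a CCNN with six input channels, labeled by axis and outcome. Take one filter for each shape of string $P$. On the support of $P$, give it weights $\pm1$ on the two channels of the matching axis, and set all other weights to zero. Its correlation map of order $|P|$ is $|P|!$ times the matched value of $P$. Spatial averaging and one linear layer then produce $\hat V$.

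### 2.2 Accuracy of the network

We define the thermodynamic resolution $\ell(p')$ as the unique positive solution of

$$
\ell\,\big[m(p'-\ell)-m(p'+\ell)\big]=1 .
\tag{5}
$$

Equivalently, $\ell=(2\bar\chi)^{-1/2}$, where $\bar\chi$ is the average of $\chi$ over $[p'-\ell,p'+\ell]$.

Fix a margin $a>0$. Below, constants $C$ and $N_0$ depend only on $a$, $d$, the scan interval and the bounds introduced above. They do not depend on $N$ or $p'$.

**Theorem 1.** *For $N\ge N_0$ and every $p'\in[p_1+a,p_2-a]$,*

$$
\tfrac12w_-\,\ell\;\le\;\varepsilon_{\rm opt}\;\le\;\varepsilon_{\rm loc}\;\le\;C\ell ,
\tag{6}
$$

*and*

$$
\frac{\varepsilon_{\rm loc}}{\varepsilon_{\rm opt}}\le1+C\,x\log\!\Big(2+\frac1x\Big),\qquad x=\sqrt N\,\ell\le(2\chi_0)^{-1/2}.
\tag{7}
$$

The proof is given in the Appendix. To interpret $x$, note that the random axes and the non-commutativity of $K$ and $V$ each add noise of order $\sqrt N$ to $\hat V$. The classifier only needs to resolve $V$ on the scale $1/\ell$, and $x$ is the ratio of these two scales.

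The coefficients $v_P$ need not be known in advance. Suppose the classifier is one of the linear threshold functions of $D$ averaged correlators, and the empirical error is minimized over $n$ independent snapshots. By the relative Vapnik–Chervonenkis bound [15], with probability at least $1-\delta$ the result has error at most

$$
\varepsilon_{\rm loc}+O\big(\sqrt{\varepsilon_{\rm loc}\kappa/n}+\kappa/n\big),\qquad \kappa=(D+1)\log(n+1)+\log(4/\delta).
$$

Thus $n\gg\kappa/\varepsilon_{\rm loc}$ snapshots suffice for a given boundary.

### 2.3 Application to the Heisenberg model

Let $H=J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j=H^x+H^y+H^z$. Choose one uniformly random axis for each block, and let $s_j=\pm\frac12$ be the outcomes. Then

$$
\hat V=3J\!\!\sum_{\langle ij\rangle\ \text{within blocks}}\!\!s_is_j\;+\;9J\!\!\sum_{\langle ij\rangle\ \text{between blocks}}\!\!\delta_{b_ib_j}\,s_is_j .
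$$

Here $\chi=T^2C_V$, with $C_V$ the total heat capacity. By Theorem 1, nearest-neighbor two-point correlators are optimal up to a constant on any fixed range of positive temperatures, in any dimension. Their error is comparable to the inverse square root of $T^2C_V$, averaged over the window in Eq. (5).

#### 2.3.1 Full counting statistics along a fixed axis

Reading the whole system along $z$, as in Ref. [4], corresponds to a single block of unbounded size. With $N_b$ bonds, the estimator is then $3JN_bc_1$, the outcome of

$$
3H^z=H+Q,\qquad Q=2H^z-H^x-H^y .
$$

Global spin rotations permute the $H^\alpha$ and preserve both $H$ and the state. Hence $\langle Q\rangle=\langle HQ\rangle=0$, and the standard deviation $\sigma_1$ of $c_1$ obeys the exact relation

$$
(3JN_b\,\sigma_1)^2=T^2C_V+\langle Q^2\rangle .
\tag{8}
$$

The mean of $c_1$ is proportional to the energy, so the quadrupolar term $\langle Q^2\rangle$ adds noise without adding signal.

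If $c_1$ is approximately Gaussian, the reference calculation of Ref. [7] gives an error proportional to $\sigma_1/C_V$ on a uniform temperature grid. This suggests that the peak of Ref. [4] marks the maximum of $C_V/\sigma_1$. We do not prove this Gaussian estimate, and nothing below uses it.

#### 2.3.2 Failure of a fixed axis

In an ordered phase, $c_1$ depends on the angle between the Néel vector and the measurement axis. This angle changes from shot to shot, and the resulting noise does not average out.

**Theorem 2.** *Consider the spin-1/2 antiferromagnet with $J=1$ on cubic tori of even side length. There is a constant $\beta_0$ with the following property. Let $\beta'>\beta_0$ be an interior point of the scan at which the limiting energy density is continuous. Then the error of the best threshold on $c_1$ stays bounded away from zero as $N\to\infty$.*

The continuity condition excludes at most countably many points. In the same setting, Theorem 1 gives $\varepsilon_{\rm loc}\le C/\sqrt N$. Randomizing the axes therefore improves the error by a factor of at least order $\sqrt N$.

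## 3 Comparison with transformers and collective measurements

Every transformer, on any kind of single-copy measurement data, defines an operator $M$ in Eq. (2). By Eq. (6), it can lower the error by at most a constant factor. This holds whether or not the phases have local order parameters. At a transition, even this factor disappears.

**Corollary 3.** *Let $U\subset[p_1+a,p_2-a]$ be an interval on which $m/N$ converges pointwise to a function that is not Lipschitz. This covers a jump in the limit and an unbounded limiting response. Then*

$$
\sqrt N\,\inf_U\varepsilon_{\rm loc}\to0,\qquad \frac{\inf_U\varepsilon_{\rm loc}}{\inf_U\varepsilon_{\rm opt}}\to1 .
$$

*Proof.* Suppose that $\sqrt N\ell\ge\delta>0$ throughout $U$ along a subsequence. By Eq. (5), $m$ drops by at most $\sqrt N/\delta$ across each window of width $2\delta/\sqrt N$ centered in $U$. Adding up windows shows that the limit of $m/N$ is Lipschitz with constant $1/(2\delta^2)$, a contradiction.

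Hence $\inf_Ux\to0$, and Eq. (6) gives the first claim. Now choose boundaries at which $\varepsilon_{\rm opt}$ is within a factor $1+1/N$ of its infimum. By Eq. (6), $x\to0$ at these boundaries, and Eq. (7) gives the second claim. ∎

In contrast, if $\chi/N$ stays bounded near $p'$, both errors are of order exactly $N^{-1/2}$.

## 4 Discussion

For thermal parameter scans, we have shown that an interpretable classifier loses at most a constant factor against every competitor. At transitions with a latent heat or a divergent response, it loses nothing to leading order. The feature that achieves this is the operator conjugate to the scanned parameter, and measuring it requires only single-spin rotations before imaging.

The result has limitations:

- The constants deteriorate as $T\to0$, so ground-state scans are not covered.
- We assume a continuous distribution of $p$ and snapshots of the whole system.
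- The training guarantee concerns empirical error minimization, not gradient descent.
- At a crossover, bounds up to constants do not determine the position of the peak.
- A fixed axis may have the smaller prefactor at the sizes and temperatures of Ref. [4]. We have performed no simulations.

## 5 Appendix

### Thermal inner products

Write $t=p-p'$, and regard $\rho$, $Z$, $m$, $\chi$ and $w$ as functions of $t$. Integrals over $t$ are restricted to the scan. Let $K_t=K+pV$, let $\langle\cdot\rangle$ be the expectation in $\rho_t$, and let $r_i$ be the eigenvalues of $\rho_t$.

For the arithmetic, logarithmic and geometric means $\mu$, define in the eigenbasis of $\rho_t$

$$
\langle X,Y\rangle_\mu=\sum_{ij}\mu(r_i,r_j)X_{ij}Y_{ji}.
$$

For Hermitian $X$ and $Y$,

$$
\langle X,Y\rangle_{\rm ar}=\mathrm{Re}\langle XY\rangle,\qquad
\langle X,Y\rangle_{\rm geo}=\mathrm{Tr}\,\rho^{1/2}X\rho^{1/2}Y,\qquad
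\frac{d}{dt}\langle X\rangle=-\langle X,V-m\rangle_{\log}.
$$

With $\omega=\log(r_i/r_j)$, we also set

$$
\mathcal D(X)=\langle[X^\dagger,[K_t,X]]\rangle=\sum_{ij}\mu_{\log}\,\omega^2|X_{ij}|^2 .
$$

The means satisfy $\mu_{\rm geo}\le\mu_{\log}\le\mu_{\rm ar}$ and

$$
\mu_{\rm ar}-\mu_{\rm geo}=\mu_{\log}\,\tfrac\omega2\tanh\tfrac\omega4\le\mu_{\log}\min\{|\omega|/2,\ \omega^2/8\}.
\tag{9}
$$

Cauchy–Schwarz therefore gives bounds of Falk–Bruch type [16]. For Hermitian $X,Y$ and $\mu\in\{\rm ar,geo\}$,

$$
\big|\langle X,Y\rangle_\mu-\langle X,Y\rangle_{\log}\big|\le\min\Big\{\tfrac12\|X\|\sqrt{\mathcal D(Y)},\ \tfrac18\sqrt{\mathcal D(X)\mathcal D(Y)}\Big\}.
\tag{10}
$$

A nested commutator of a fixed number of the operators $K_t$, $V$ and $V_b$ has norm at most $CN$, by finite range. In particular, $\mathcal D(V)\le CN$.

The read-out noise is

$$
R_b=V_b-V=\sum_Pv_P\,\xi_P\,P,\qquad \xi_P=\mathbf 1[b\text{ matches }P]/\pi_P-1 .
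$$

The $\xi_P$ are bounded and centered. Two of them are independent unless their strings meet a common block. Hence

$$
\mathbb E_b\langle R_b^2\rangle\le CN .
\tag{11}
$$

### Lower bound on the quantum limit

Equations (3) and (5) give $\ell\le(2\chi_0N)^{-1/2}$ for $N\ge N_0$. For $0<t\le\ell$, the relative entropies satisfy

$$
S(\rho_t\|\rho_{-t})+S(\rho_{-t}\|\rho_t)=2t\,[m(-t)-m(t)]\le2t/\ell .
$$

Pinsker's inequality gives $\frac12\|\rho_t-\rho_{-t}\|_1\le\sqrt{t/2\ell}$. Pairing $t$ with $-t$ in Eq. (2), we obtain for every $M$

$$
\varepsilon(M)\ge w_-\int_0^\ell\Big(1-\sqrt{t/2\ell}\Big)dt=\Big(1-\tfrac{\sqrt2}3\Big)w_-\ell\ge\tfrac12w_-\ell .
$$

### Choice of the threshold

Define

$$
\psi(t)=\log\frac{Z(t)}{Z(0)}+\theta t,\qquad \eta(t)=\psi'(t)=\theta-m(t).
$$

The function $\psi$ is convex, with $\psi(0)=0$ and $\eta'\ge\chi_0N$. We choose $\theta$ so that

$$
\int_{t>0}w\,e^{-\psi}dt=\int_{t<0}w\,e^{-\psi}dt=:W .
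\tag{12}
$$

This is possible because, as $\theta$ grows, the first integral falls from $\infty$ to $0$ and the second rises from $0$ to $\infty$.

We first show that $W\le5w_+\ell$. By the reflection $(t,V,\theta)\to(-t,-V,-\theta)$ we may assume $\eta(0)\ge0$. Equation (5) says that $\eta(\ell)-\eta(-\ell)=1/\ell$, which leaves two cases.

- If $\eta(\ell)\ge1/(2\ell)$, then $\psi(t)\ge(t-\ell)_+/(2\ell)$ for $t>0$. Thus $W\le3w_+\ell$.
- Otherwise $\eta(0)<1/(2\ell)$ and $\eta(-\ell)<-1/(2\ell)$. Then $\psi(t)\ge-\frac12+(|t|-\ell)_+/(2\ell)$ for $t<0$. Thus $W\le3\sqrt e\,w_+\ell\le5w_+\ell$.

Set $\tau=5e\,(w_+/w_-)\,\ell$, and take $N_0$ large enough that $\tau\le a$. If $\psi(\tau)<1$, convexity would give $\psi<1$ on $[0,\tau]$, so that $W>w_-\tau/e=5w_+\ell$. Hence $\psi(\tau)\ge1$, and likewise $\psi(-\tau)\ge1$. By convexity,

$$
\psi(t)\ge|t|/\tau,\qquad \mathrm{sgn}(t)\,\eta(t)\ge1/\tau\qquad(|t|\ge\tau).
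\tag{13}
$$

In particular, $\theta$ lies between $m(\tau)$ and $m(-\tau)$, so $|\eta|\le2\|V\|\le CN$.

Finally, for $u\ge0$,

$$
\int_{t>u}w(t)\,e^{\psi(u)-\psi(t)}dt\le w_+\tau .
\tag{14}
$$

If $\psi(u)\le1$, the integral is at most $eW\le w_+\tau$. If $\psi(u)>1$, then $\eta(u)\ge1/\tau$. This follows from Eq. (13) when $u\ge\tau$, and from $\eta(u)\ge\psi(u)/u$ otherwise. Convexity then gives Eq. (14). The mirror statement holds for $u\le0$.

### Comparison with an arbitrary measurement

Let $M$ be any test and set $f(t)=\langle M\rangle$. Let $M_b=\mathbf 1[V_b<\theta]$ be our test for the axes $b$, and set $q(t)=\mathbb E_b\langle M_b\rangle$. The derivative formula gives

$$
f'+\eta f=\langle M,\theta-V\rangle_{\log},\qquad q'+\eta q=\mathbb E_b\langle M_b,\theta-V\rangle_{\log}.
$$

For $f$, we pass to the geometric mean using Eq. (10). Since $V=\mathbb E_bV_b$ and $0\le\rho^{1/2}M\rho^{1/2}\le\rho$,

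$$
f'+\eta f\le\mathbb E_b\langle M,\theta-V_b\rangle_{\rm geo}+C\sqrt N\le\mathbb E_b\langle(\theta-V_b)_+\rangle+C\sqrt N .
$$

For $q$, we pass to the arithmetic mean. By Cauchy–Schwarz and Eq. (11),

$$
q'+\eta q\ge\mathbb E_b\langle(\theta-V_b)_+\rangle+\mathbb E_b\mathrm{Re}\langle M_bR_b\rangle-C\sqrt N\ge\mathbb E_b\langle(\theta-V_b)_+\rangle-C\sqrt N .
$$

The difference $\Delta=f-q$ therefore obeys

$$
\big(e^{\psi}\Delta\big)'\le C\sqrt N\,e^{\psi}.
\tag{15}
$$

### Errors far from the boundary

We next show that, for $L\ge\tau$,

$$
\int_{t>L}(1-q)\,dt+\int_{t<-L}q\,dt\le C\tau\big(e^{-L/4\tau}+N\tau^2\big).
\tag{16}
$$

By reflection it suffices to treat $t\ge\tau$. Fix a smooth nondecreasing function $g_0$ that equals $0$ below $-\frac12$ and $1$ above $0$. Set

$$
g(v)=g_0(\tau(v-\theta)),\qquad G_b=g(V_b),\qquad y(t)=\mathbb E_b\langle G_b^2\rangle\ge1-q(t).
$$

We can write $g'(v)=\int\hat g(k)e^{ikv}dk$ with $\int|\hat g|=C\tau$. Thus $g(v)=g(0)+\int\hat g(k)(e^{ikv}-1)/(ik)\,dk$. For Hermitian $A$ and $A'$, this implies

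$$
\|g(A)-g(A')\|\le C\tau\|A-A'\|,\qquad \|[g(A),X]\|\le C\tau\|[A,X]\| .
\tag{17}
$$

By Eq. (10),

$$
y'\le-\mathbb E_b\langle G_b^2(V_b-m)\rangle+\big|\mathbb E_b\langle G_b^2R_b\rangle\big|+\tfrac18\mathbb E_b\sqrt{\mathcal D(G_b^2)\mathcal D(V)} .
$$

We bound the three terms in turn.

*Drift.* The operator $G_b$ is supported where $V_b\ge\theta-1/(2\tau)$. By Eq. (13), the first term is at most $-(\eta-1/(2\tau))\,y\le-\eta y/2$.

*Read-out noise.* We use resampling, as in Stein's method [17]. For each $P$, obtain $b'$ from $b$ by redrawing the blocks that meet $P$. Then $b'$ is independent of $\xi_P(b)$, so $\mathbb E[\xi_P\langle G_{b'}^2P\rangle]=0$.

Put $F=G_b-G_{b'}$. Since $\|V_b-V_{b'}\|\le C$ and $\|[V_b,P]\|\le C$, Eq. (17) bounds both $\|F\|$ and $\|[G_b,P]\|$ by $C\tau$. Now

$$
(G_b^2-G_{b'}^2)P=G_bFP+FPG_b+F[G_b,P]-F^2P .
$$

The expectation of this operator has modulus at most $C\tau(\langle G_b^2\rangle^{1/2}+\tau)$. Summing over $P$ bounds the second term by $CN\tau(\sqrt y+\tau)$.

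*Non-commutativity.* Write $\mathrm{ad}_AX=[A,X]$. The maps $\mathrm{ad}_{G_b}$ and $\mathrm{ad}_{V_b}$ commute, so iterating Eq. (17) gives $\|\mathrm{ad}_{G_b}^nK_t\|\le CN\tau^n$ for $n\le4$. With $Y=[G_b,[K_t,G_b]]$, the Leibniz rule gives

$$
[G_b^2,[K_t,G_b^2]]=4G_bYG_b+[G_b,[G_b,Y]] .
$$

Therefore $\mathcal D(G_b^2)\le CN\tau^2(\langle G_b^2\rangle+\tau^2)$. The third term is thus also at most $CN\tau(\sqrt y+\tau)$.

We combine these bounds, using Young's inequality and $\eta\le CN$:

$$
y'\le-\tfrac12\eta y+CN\tau(\sqrt y+\tau)\le-\tfrac14\eta y+CN^2\tau^2/\eta .
$$

Since $y(\tau)\le1$ and $\eta$ is increasing,

$$
y(t)\le e^{-(t-\tau)/4\tau}+CN^2\tau^2\int_\tau^t\frac{e^{-\eta(u)(t-u)/4}}{\eta(u)}\,du .
$$

Integrating over $t>L$ gives at most $C\tau e^{-L/4\tau}+CN^2\tau^2\int_{u>\tau}\eta^{-2}du$. The last integral is at most $\tau/(\chi_0N)$, because $\eta'\ge\chi_0N$ and $\eta(\tau)\ge1/\tau$. This proves Eq. (16).

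### Proof of Theorem 1

The range $|t|\le\tau$ contributes at most $2w_+\tau$ to the error of our test. Equation (16) with $L=\tau$, together with $N\tau^2\le C$, then gives $\varepsilon_{\rm loc}\le C\ell$. This completes Eq. (6).

For Eq. (7), let $M$ be optimal. Then

$$
\varepsilon_{\rm loc}-\varepsilon_{\rm opt}\le\int w(t)\,\mathrm{sgn}(t)\,\Delta(t)\,dt .
$$

For $t>L$ we use $\Delta\le1-q$, and for $t<-L$ we use $-\Delta\le q$. Equation (16) controls both ranges. For $|t|\le L$, integrating Eq. (15) gives

$$
\mathrm{sgn}(t)\Delta(t)\le\mathrm{sgn}(t)\,\Delta(0)\,e^{-\psi(t)}+C\sqrt N\,\Big|\int_0^te^{\psi(u)-\psi(t)}du\Big| .
$$

By Eq. (12), the first term integrates against $w$ to zero over the whole scan. By Eq. (13), its integral over $|t|\le L$ is therefore at most $w_+\tau e^{-L/\tau}$. Exchanging the order of integration and using Eq. (14), the second term contributes at most $C\sqrt NL\tau$. Altogether,

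$$
\varepsilon_{\rm loc}-\varepsilon_{\rm opt}\le C\tau\big(\sqrt NL+e^{-L/4\tau}+N\tau^2\big).
$$

Choose $L=4\tau\log(2+1/x)$. The bracket is then at most $Cx\log(2+1/x)$. Dividing by $\varepsilon_{\rm opt}\ge w_-\ell/2$ gives Eq. (7). ∎

### Proof of Theorem 2

We adapt the sum-rule argument of Kennedy, Lieb and Shastry [18]. Let $h^\alpha=H^\alpha/(3N)$, so that $c_1$ is the outcome of $h^z$. In the Gibbs state $\rho$, all three $h^\alpha$ have the same mean $-u(\beta)$.

The energy exceeds the ground-state energy by at most $N\log2/\beta$, and the Néel state has energy $-3N/4$. Hence $u\ge\frac1{12}-\frac{\log2}{9\beta}\ge0.082$ for large $\beta$.

*A weakly tilted state.* Let $O^\alpha=\sum_j(-1)^jS_j^\alpha$ be the staggered magnetization. With $\lambda=200$, define

$$
\sigma\propto e^{-\tilde K},\qquad \tilde K=\beta H-\lambda O^z/N .
$$

The tilt does not decrease the partition function, by the Peierls–Bogoliubov inequality. Hence $S(\sigma\|\rho)\le\lambda/2$.

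Below, expectations and inner products refer to $\sigma$, and $\mathcal D$ is formed with $\tilde K$. Define

$$
S_k=N^{-1/2}\sum_je^{ik\cdot j}S_j^x,\qquad B_k=\langle S_k^\dagger,S_k\rangle_{\log},\qquad \gamma_k=\tfrac13\sum_{i=1}^3\cos k_i,
$$

and let $k_*=(\pi,\pi,\pi)$. The infrared bound of Dyson, Lieb and Simon [19] states that

$$
B_k\le\frac1{6\beta(1+\gamma_k)}\qquad(k\ne k_*).
$$

It also holds with the staggered field [20], which after the sublattice rotation is a real, reflection-symmetric one-site term.

For $k=k_*$, use the identity $\langle X,[\tilde K,Y]\rangle_{\log}=\langle[X,Y]\rangle$ with $X=O^x$ and $Y=\sum_jS_j^y$. It gives $B_{k_*}=\langle O^z\rangle/\lambda\le N/(2\lambda)$.

Evaluating the double commutator gives

$$
\mathcal D(S_k)=6\beta(1-\gamma_k)\langle-h^y-h^z\rangle+O(1/N),
$$

and Eq. (9) gives $\langle S_k^\dagger S_k\rangle\le B_k+\frac12\sqrt{B_k\mathcal D(S_k)}$.

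Set $\delta=0.001$ and suppose that $|\langle h^\alpha\rangle+u|\le\delta$ for all three $\alpha$. The sum rule $\langle h^x\rangle=N^{-1}\sum_k\gamma_k\langle S_k^\dagger S_k\rangle$ then yields

$$
u-\delta\le\frac1{2\lambda}+\frac{C_0}\beta+\frac{\mathcal I}2\sqrt{2u+2\delta}+o(1),\qquad
\mathcal I=\int\frac{d^3k}{(2\pi)^3}(-\gamma_k)_+\sqrt{\frac{1-\gamma_k}{1+\gamma_k}} .
$$

The constant $C_0$ is finite in three dimensions, and the $o(1)$ term is uniform on compact ranges of $\beta$. Reference [18] evaluates $\mathcal I/\sqrt{18}\approx0.0824$. We need only $\mathcal I<0.36$.

Choose $\beta_0$ so that $C_0/\beta\le0.0025$ and $u\ge0.082$ for all $\beta\ge\beta_0$. At $u=0.082$, the left side is $0.081$ and the right side is below $0.079+o(1)$. The gap increases with $u$. For large $N$ this is a contradiction, so $|\langle h^\alpha\rangle+u|>\delta$ for some $\alpha$.

*Return to the Gibbs state.* For this $\alpha$, let $A$ be the event $|h^\alpha+u|\ge\delta/2$. Since $\|h^\alpha+u\|\le\frac12$, we have $\sigma(A)\ge\delta$. Monotonicity of the relative entropy gives

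$$
\sigma(A)\log\frac1{\rho(A)}\le\frac\lambda2+\log2,
\qquad\text{so}\qquad
\rho(A)\ge\zeta:=e^{-(\lambda/2+\log2)/\delta}.
$$

By rotation invariance of $\rho$, the same bound holds for $c_1$.

The variable $c_1+u$ is centered, so its positive and negative parts each have mean at least $\zeta\delta/4=:2\nu$. It is also bounded by $\frac12$. Therefore

$$
\Pr(c_1+u\ge\nu)\ge2\nu,\qquad \Pr(c_1+u\le-\nu)\ge2\nu .
$$

By convexity of the free energy, $u$ converges at every continuity point of its monotone limit. We can thus choose $a'>0$, independent of $N$, such that $u$ varies by less than $\nu$ on $[\beta'-a',\beta'+a']$ for large $N$. We take this window inside the scan and above $\beta_0$.

Throughout the window, each of the half-lines $c_1>-u(\beta')$ and $c_1<-u(\beta')$ has probability at least $2\nu$. A threshold classifier is constant on one of these half-lines. It is therefore wrong with probability at least $2\nu$ on one half of the window, and its error is at least $2\nu w_-a'$. ∎
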